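# On the Finite-State Compound MISO Broadcast Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the degrees-of-freedom (DoF) region of the finite-state compound MISO broadcast channel is determined. In this channel, a transmitter with $M$ antennas serves $K$ users, and the channel vector of user $k$ is known only to lie in a set of $J_k$ states. Earlier solutions cover two users, or extreme cases such as $J_k=1$ or $J_k\ge M$. Here the region is obtained for all $M,K,J_1,\dots,J_K$ and almost every choice of the states. It is a polytope, described by the decompositions of the identity into positive semidefinite matrices of ranks at most $J_1,\dots,J_K$. First, a genie-aided outer bound is derived. Next, transmission strategies are constructed in which a subset of the users decodes while the others see aligned interference. These strategies are shown to meet the bound. Finally, when all $J_k=J$, the sum DoF is evaluated as $KM/(M+K-\rho)$, where $\rho$ is $\min(M/J,K)$ rounded up to an explicit set.

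***Keywords:*** *compound broadcast channel, multigroup multicast, degrees of freedom, genie-aided bound, interference alignment.*

## I. Introduction

The compound MISO broadcast channel (BC), studied by Weingarten, Shamai and Kramer [1], consists of a transmitter with $M$ antennas and $K$ single-antenna users. The transmitter knows $J_k$ possible channel vectors for user $k$, and the code must work for each of them. Equivalently, message $k$ is multicast to a group of $J_k$ receivers. In this form the model is the multigroup multicast channel used in content delivery [2], [3].

With one state per user, zero forcing achieves the optimal sum DoF $\min(M,K)$. With a continuum of states of bounded density, the sum DoF collapses to one [4]. The finite-state model asks what happens in between.

Inner and outer bounds for two users were given in [1]. Gou, Jafar and Wang [5] showed that the outer bound is tight for real channels. They and Maddah-Ali [6] also proved that the sum DoF of $K$ users is $MK/(M+K-1)$ when every $J_k\ge M$. In that case no user can be zero-forced, and joint processing of the antennas brings no gain.

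For $K\ge3$ and $1<J_k<M$, zero forcing and alignment interact. With $J$ states per user, the first gives $\min(K,\lceil M/J\rceil)$ and the second gives $MK/(M+K-1)$. To our knowledge, even the sum DoF of this symmetric channel has remained open.

Our approach has a parallel in the work of Prasad, Bhashyam and Chockalingam on the many-to-one X channel [7]. There, a strategy is specified by the *subset* of signals that is decoded, the rest being treated as noise. Its optimality is proved by tuning a genie until it is both *useful* and *smart* in the sense of [8].

Our strategies are specified by subsets of users. The transmitter signals in a subspace of $\mathbb C^M$. Some users decode what they receive, and the others treat it as interference. The parameters of the genie are a change of transmit coordinates and two weights per user, which price these two options. We show that the weights can always be tuned so that the bound is met. This gives the entire DoF region (Theorem 1) and a closed form for the symmetric sum DoF (Theorem 3).

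Several tools are borrowed. The converse uses the I-MMSE relation [9] and arguments from the theory of Brascamp–Lieb inequalities [10]–[12]. The strategies separate signal from interference by partial fractions, as in cross-subspace alignment [13]. They are converted into codes by real interference alignment [14].

Section II gives the system model. Section III establishes the DoF region, and Section IV evaluates it for the symmetric channel. Numerical results and conclusions follow in Sections V and VI.

## II. System Model

We write $[K]=\{1,\dots,K\}$ and $t_{\mathcal K}=\sum_{k\in\mathcal K}t_k$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. Logarithms are natural.

### A. The compound MISO BC

Let $K\ge2$. Receiver $(k,j)$ observes

$$y_{kj}=\mathbf h_{kj}\mathbf x+n_{kj},\qquad k\in[K],\ j\in[J_k],$$

where $\mathbf x\in\mathbb C^M$, the row vectors $\mathbf h_{kj}$ are constant, and $n_{kj}\sim\mathcal{CN}(0,1)$. Only the marginals of the outputs matter, so we take all noises independent. Let $H_k$ be the $J_k\times M$ matrix with rows $\mathbf h_{kj}$, and let $H$ be the stack of $H_1,\dots,H_K$.

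The encoder knows $H$. It maps independent uniform messages $W_k$ of rates $R_k$ to an $M\times n$ codeword $X$ with $\mathbb E\|X\|_F^2\le nP$. Every receiver $(k,j)$ must decode $W_k$ with vanishing error probability. By Fano's inequality,

$$I(W_k;Y_{kj})\ge n(R_k-\epsilon_n),\qquad \epsilon_n\to0. \tag{1}$$

The DoF region $\mathcal D(H)\subseteq[0,1]^K$ is the closure of the set of limits of $(R_1,\dots,R_K)/\log P$, over achievable rates, as $P\to\infty$.

Below, $N$ and $N'$ denote independent matrices of $\mathcal{CN}(0,1)$ noise. The next lemma says that an observation with a smaller row space is degraded, up to a bounded term.

**Lemma 1.** If $B=CB'$, then $I(X;BX+N)\le I(X;B'X+N')+n\log\det(I+CC^*)$.

*Proof.* The difference of the two mutual informations is at most $I(X;BX+N\mid B'X+N')\le h(N-CN')-h(N)$. ∎

### B. Generic channels

**Definition 1.** Let $0\le m\le M$ and $0\le t_k\le J_k$ be integers. The channel $H$ *has type* $(m;\mathbf t)$ if some subspace $U\subseteq\mathbb C^M$ satisfies $\dim U=m$ and $\dim H_kU\le t_k$ for all $k$. A type is *universal* if every $H$ has it. The channel $H$ is *generic* if all its types are universal.

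The channels with a given type form the projection of a closed algebraic set along a Grassmannian. This set is therefore Zariski closed, so it is either everything or a null set. There are finitely many types, so almost every $H$ is generic.

**Definition 2.** Nonnegative weights $(c_k,\beta_k)_{k\in[K]}$ *cover* $H$ if

$$\dim U\le\sum_k\min\{c_k\dim H_kU,\ \beta_k\}\quad\text{for every subspace }U\subseteq\mathbb C^M. \tag{2}$$

For generic $H$, this means that $m\le\sum_k\min\{c_kt_k,\beta_k\}$ for every universal type.

## III. The DoF Region of the Compound MISO BC

Let $\mathcal A$ be the set of tuples $(A_1,\dots,A_K)$ of $M\times M$ matrices with

$$A_k\succeq0,\qquad \operatorname{rank}A_k\le J_k,\qquad \sum_kA_k=I.$$

It is empty when $\sum_kJ_k<M$.

**Theorem 1.** For all $M,K,J_1,\dots,J_K$ and almost every $H$, the region $\mathcal D(H)$ is the set of $\mathbf d\in[0,1]^K$ such that

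$$\sum_{k=1}^K\big(1+\operatorname{tr}A_k-\|A_k\|\big)\,d_k\le M\qquad\text{for all }(A_1,\dots,A_K)\in\mathcal A. \tag{3}$$

This set is a polytope.

The proof occupies Sections III-A to III-D.

### A. A genie-aided outer bound

**Theorem 2.** Let $H$ be any channel, and let $(c_k,\beta_k)$ cover $H$. Then every $\mathbf d\in\mathcal D(H)$ satisfies

$$\sum_kd_k\le\sum_k\big[c_kd_k+\beta_k(1-d_k)\big]. \tag{4}$$

*Proof.* The genie gives the noisy version of a whole vector to an observer who sees only a projection of it.

**Lemma 2 (Useful Genie).** Let $\Pi_i$ be orthogonal projections on $\mathbb C^M$, and let $\gamma_i\ge0$ satisfy $\sum_i\gamma_i\Pi_i\succeq aI$. For every random $M\times n$ matrix $V$ with finite second moment,

$$a\,I(V;V+N)\le\sum_i\gamma_i\,I(V;\Pi_iV+N).$$

*Proof.* Let $\hat V=\mathbb E[V\mid\sqrt sV+N]$. The genie can only reduce the estimation error, so

$$\operatorname{mmse}\big(\Pi_iV\mid\sqrt s\,\Pi_iV+\Pi_iN\big)\ge\mathbb E\|\Pi_i(V-\hat V)\|_F^2 .$$

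The weighted sum of the right-hand sides is at least $a\,\mathbb E\|V-\hat V\|_F^2$. Integrate over $s\in[0,1]$ and use the identity $I(V;V+N)=\int_0^1\operatorname{mmse}(V\mid\sqrt sV+N)\,ds$ of [9], for $V$ and for each $\Pi_iV$. ∎

Next we choose the coordinates in which the genie operates. For $S\subseteq[J_k]$, let $H_{k,S}$ consist of the rows of $H_k$ indexed by $S$.

**Lemma 3.** Let $(c_k,\beta_k)$ cover $H$, and let $0<\epsilon<1$. There are an invertible matrix $T$ and weights $\gamma_{k,S}\ge0$ such that

$$\sum_S\gamma_{k,S}\le c_k,\qquad\sum_S|S|\gamma_{k,S}\le\beta_k,\qquad\sum_{k,S}\gamma_{k,S}\Pi_{k,S}\succeq(1-\epsilon)I,$$

where $\Pi_{k,S}$ is the orthogonal projection onto the range of $(H_{k,S}T)^*$.

*Proof.* Let $r_k=\operatorname{rank}H_k$. By concavity, there are $\gamma_{kj}\ge0$ with

$$\min\{c_kx,\beta_k\}=\sum_{j=1}^{r_k}\gamma_{kj}\min\{j,x\},\qquad x=0,\dots,r_k.$$

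Taking $x=1$ and $x=r_k$ gives $\sum_j\gamma_{kj}\le c_k$ and $\sum_jj\gamma_{kj}\le\beta_k$. For $Q\succeq I$, define

$$e_{kj}(Q)=\sum_{|S|=j}\det(H_{k,S}QH_{k,S}^*),\qquad F(Q)=\sum_{k,j}\gamma_{kj}\log e_{kj}(Q)-\log\det Q .$$

We first show that $F$ is bounded below. Let $Q$ have eigenvalues $\sigma_1\ge\dots\ge\sigma_M\ge\sigma_{M+1}:=1$ and orthonormal eigenvectors $v_1,\dots,v_M$. By the Cauchy–Binet formula,

$$e_{kj}(Q)=\sum_{L\subseteq[M],\,|L|=j}w_{k,L}\prod_{l\in L}\sigma_l .$$

Here $w_{k,L}\ge0$ depends continuously on the eigenvectors. It is positive exactly when the vectors $H_kv_l$, $l\in L$, are independent.

Fix an orthonormal basis, and let $U_l$ be the span of its first $l$ vectors. For each $(k,j)$, let $L$ consist of the first $j$ indices at which $\dim H_kU_l$ increases. Then $|L\cap[l]|=\min\{j,\dim H_kU_l\}$, and $w_{k,L}$ is bounded away from zero near the fixed basis. Hence, for all $Q$ with eigenvectors near this basis,

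$$F(Q)\ge\text{const}+\sum_{l=1}^M\log\frac{\sigma_l}{\sigma_{l+1}}\Big[\sum_k\min\{c_k\dim H_kU_l,\beta_k\}-l\Big]\ge\text{const},$$

by (2). The set of orthonormal bases is compact, so $F$ is bounded below.

Choose $Q=TT^*\succeq I$ with $F(Q)\le\inf F+\epsilon^2/2$. For $|S|=j\in[r_k]$, put

$$\gamma_{k,S}=\gamma_{kj}\det(H_{k,S}QH_{k,S}^*)/e_{kj}(Q),$$

and give the other sets weight zero. The first two claims follow. Let $A=\sum\gamma_{k,S}\Pi_{k,S}$. For a unit vector $v$, let $Q'=T(I+\epsilon vv^*)T^*\succeq I$. The determinant formula for a rank-one update and $\log(1+x)\le x$ give

$$-\epsilon^2/2\le F(Q')-F(Q)\le\epsilon\,v^*Av-\log(1+\epsilon)\le\epsilon(v^*Av-1)+\epsilon^2/2 .$$

Thus $v^*Av\ge1-\epsilon$. ∎

We now prove (4). Here $O(n)$ denotes $n$ times a constant independent of $P$. Let $Y_{k,S}=(Y_{kj})_{j\in S}$. Then

$$\begin{aligned}I(X;Y_{k,S})&=I(W_k;Y_{k,S})+I(X;Y_{k,S}\mid W_k)\\&\overset{(a)}\le nR_k+\sum_{j\in S}\big[I(X;Y_{kj})-I(W_k;Y_{kj})\big]\\&\overset{(b)}\le nR_k+n|S|(\log P-R_k)+O(n),\end{aligned}\tag{5}$$

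where $(a)$ uses the independence of the noises, and $(b)$ uses (1) and the power constraint. With $V=T^{-1}X$,

$$\begin{aligned}(1-\epsilon)\,n\sum_kR_k&\overset{(c)}\le(1-\epsilon)I(V;V+N)+O(n)\\&\overset{(d)}\le\sum_{k,S}\gamma_{k,S}I(V;\Pi_{k,S}V+N)+O(n)\\&\overset{(e)}\le\sum_{k,S}\gamma_{k,S}I(X;Y_{k,S})+O(n).\end{aligned}$$

Step $(c)$ follows from Fano's inequality and Lemma 1, and $(d)$ is Lemma 2. Step $(e)$ is Lemma 1 again, since the rows of $\Pi_{k,S}T^{-1}$ lie in the row space of $H_{k,S}$. Insert (5), divide by $n\log P$, and let $n\to\infty$, $P\to\infty$ and $\epsilon\to0$ in turn. Since $0\le d_k\le1$, we obtain (4). ∎

Covers and the set $\mathcal A$ give the same bounds.

**Lemma 4.** Let $H$ be generic.

1. If $(A_k)\in\mathcal A$, then $(\|A_k\|,\operatorname{tr}A_k)$ covers $H$.
2. If $(c_k,\beta_k)$ covers $H$, then some $(A_k)\in\mathcal A$ has $\|A_k\|\le c_k$ and $\operatorname{tr}A_k\le\beta_k$ for all $k$.

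*Proof.* 1) Write $A_k=\tilde H_k^*\tilde H_k$ with $\tilde H_k$ of size $J_k\times M$. A universal type $(m;\mathbf t)$ is realized for $\tilde H$ by some subspace, with projection $\Pi$. Then

$$m=\sum_k\operatorname{tr}(\Pi A_k\Pi)\le\sum_k\min\{\|A_k\|t_k,\operatorname{tr}A_k\}.$$

2) In Lemma 3, the matrix $\sum_S\gamma_{k,S}\Pi_{k,S}$ has rank at most $J_k$, norm at most $c_k$ and trace at most $\beta_k$. Take limits $A_k'$ along a sequence $\epsilon\to0$. They obey the same bounds, and $B=\sum_kA_k'\succeq I$. Set $A_k=B^{-1/2}A_k'B^{-1/2}$. ∎

### B. Transmission strategies

We first design the strategies over the field $\mathbb C(z)$ of rational functions.

**Definition 3.** A *linear scheme* with parameters $(a_k,u_k)_{k\in[K]}$ consists of a channel matrix $\hat H$ over $\mathbb C(z)$ and $\mathbb C$-linear subspaces $\mathcal V_k\subseteq\mathbb C(z)^M$ of dimensions $a_k$. The entries of $\hat H$ must be algebraically independent over $\mathbb Q$. For every receiver $(k,j)$ we require the following.

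- The interference space $\hat{\mathbf h}_{kj}\sum_{l\ne k}\mathcal V_l$ has dimension at most $u_k$.
- The map $\hat{\mathbf h}_{kj}$ is injective on $\mathcal V_k$ modulo the interference space.

The next lemma runs two strategies jointly. The first uses a subspace of dimension $m$ and is decoded by the users in $\mathcal K$, who may demand more than $m$ dimensions. The second uses all of $\mathbb C^M$, is decoded by the users in $\mathcal K'$, and supplies the missing dimensions.

**Lemma 5.** Let $(m;\mathbf t)$ be a universal type, and let $\mathcal K'\subseteq\mathcal K\subseteq[K]$. Suppose that

$$\lambda_1:=M-J_{\mathcal K'}>0,\qquad\lambda_2:=t_{\mathcal K}-m\ge0 .$$

Then there is a linear scheme with

$$a_k=\lambda_1t_k\mathbf 1_{k\in\mathcal K}+\lambda_2J_k\mathbf 1_{k\in\mathcal K'},\qquad u_k=\lambda_1\mathbf 1_{k\notin\mathcal K}+\lambda_2\mathbf 1_{k\notin\mathcal K'} .$$

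*Proof.* Let $\lambda=\lambda_1+\lambda_2$, and let $\mathcal P_i$ be the space of polynomials in $z$ of degree less than $i$. The signal space is

$$\mathcal L=\{(\mathbf x',\mathbf x''):\ \mathbf x'\in\mathcal P_\lambda^{\,m},\ \mathbf x''\in\mathcal P_{\lambda_2}^{\,M-m}\}.$$

Its dimension is $\lambda_1m+\lambda_2M=\sum_ka_k$. For each user, let

$$\Phi_k(z)=\begin{pmatrix}E_k&C_k(z)\\0&B_k\end{pmatrix},$$

with $t_k$ *upper* rows and $J_k-t_k$ *lower* rows. The blocks $E_k$ and $B_k$ are constant, and the entries of $C_k$ have degree at most $\lambda_1$. Upper rows map $\mathcal L$ into $\mathcal P_\lambda$, and lower rows map it into $\mathcal P_{\lambda_2}$. Attach to row $i$ a monic polynomial $g_{ki}$, whose degree is given in Table I.

*Table I. Degrees of the moduli.*

| User | Upper rows | Lower rows | $u_k$ |
|---|---|---|---|
| $k\in\mathcal K'$ | $\lambda$ | $\lambda_2$ | $0$ |
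| $k\in\mathcal K\setminus\mathcal K'$ | $\lambda_1$ | $0$ | $\lambda_2$ |
| $k\notin\mathcal K$ | $0$ | $0$ | $\lambda$ |

The degrees for user $k$ add up to $a_k$. Dividing $(\Phi_k\mathbf x)_i$ by $g_{ki}$ gives a quotient in $\mathcal P_{u_k}$ and a remainder $\theta_{ki}(\mathbf x)$. The map $\Theta=(\theta_{ki})$ is a square linear system on $\mathcal L$. Its determinant is an integer polynomial in the coefficients of $E_k,B_k,C_k,g_{ki}$.

*Step 1: this polynomial is not zero.* We exhibit coefficients for which $\Theta\mathbf x=0$ forces $\mathbf x=0$. Write $J'=J_{\mathcal K'}$ and $t'=t_{\mathcal K'}$. Realizing the type on a channel whose $J'$ rows in $\mathcal K'$ are independent shows that $J'-t'\le M-m$. For users in $\mathcal K'$, the remainder is the whole polynomial $(\Phi_k\mathbf x)_i$.

Let the $J'-t'$ lower rows of $\mathcal K'$ be distinct coordinates of $\mathbf x''$. Let $\min(m,t')$ upper rows of $\mathcal K'$ be distinct coordinates of $\mathbf x'$. All these coordinates must then vanish.

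Give each of the other $(t'-m)^+$ upper rows of $\mathcal K'$ its own unused coordinate $w_i$ of $\mathbf x''$. There are enough of them because $J'<M$. Let $\tilde{\mathbf x}'$ and $\tilde{\mathbf x}''$ collect the coordinates still unused, and let $m_0$ and $n_0$ be their numbers. Take these rows of the form

$$p_i(z)w_i+\mathbf f_i(z)\tilde{\mathbf x}'',$$

with $p_i$ monic of degree $\lambda_1$. Such rows occur only when $m_0=0$. Take the upper rows of $\mathcal K\setminus\mathcal K'$ of the form $\mathbf b_i\tilde{\mathbf x}'+\mathbf f_i(z)\tilde{\mathbf x}''$, and call their moduli $p_i$ as well.

Suppose there are $s$ rows of these last two kinds. Each one imposes the $\lambda_1$ equations

$$\mathbf b_i\tilde{\mathbf x}'(\zeta)+\mathbf f_i(\zeta)\tilde{\mathbf x}''(\zeta)=0,\qquad\zeta\text{ a root of }p_i. \tag{6}$$

Since $\Theta$ is square, $s\lambda_1=m_0\lambda+n_0\lambda_2$. It suffices to make the equations (6) independent. They then force $\tilde{\mathbf x}'=0$ and $\tilde{\mathbf x}''=0$, and hence $w_i=0$.

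Choose the $\mathbf b_i$ in general position. Let $\Omega_i$ be the set of functionals $\mathbf b_i\tilde{\mathbf x}'(\zeta)+\mathbf f\tilde{\mathbf x}''(\zeta)$, as $\zeta\in\mathbb C$ and the constant row $\mathbf f$ vary. Any $l\ge1$ of these sets span a space of dimension $\min(l,m_0)\lambda+n_0\lambda_2$, which is at least $l\lambda_1$.

Rado's theorem [15] states that finitely many sets of vectors have independent representatives if every $l$ of the sets span at least $l$ dimensions. Apply it to $\lambda_1$ copies of each $\Omega_i$. After a small perturbation, the selected points $\zeta$ are distinct. We take them as the roots of $p_i$ and obtain $\mathbf f_i$ by interpolation.

*Step 2: the scheme.* Introduce constant square matrices $G_k$ and $T$, and put

$$\hat H_k(z)=G_k\operatorname{diag}\big(1/g_{ki}(z)\big)\,\Phi_k(z)\,T .$$

Choose all free coefficients algebraically independent over $\mathbb Q$. Then $\Theta$ and $T$ are invertible, the moduli are pairwise coprime and nonzero at $z=0$, and $G_k$ has no zero entry.

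Since the type is universal, every channel can be written as $\hat H(0)$ for suitable coefficients, by taking bases adapted to $U$ and the spaces $H_kU$. So no nonzero polynomial vanishes identically on this parametrization. Our choice of coefficients therefore makes the entries of $\hat H(0)$, and hence those of $\hat H(z)$, algebraically independent over $\mathbb Q$.

When $T^{-1}\mathbf x$ is sent, with $\mathbf x\in\mathcal L$, receiver $(k,j)$ obtains

$$\sum_i(G_k)_{ji}\frac{\theta_{ki}(\mathbf x)}{g_{ki}}+\text{an element of }\mathcal P_{u_k}.$$

By uniqueness of partial fractions, this determines every $\theta_{ki}(\mathbf x)$ of user $k$. The spaces

$$\mathcal V_k=T^{-1}\{\mathbf x\in\mathcal L:\ \theta_{li}(\mathbf x)=0\text{ for all }l\ne k\text{ and all }i\}$$

therefore satisfy Definition 3. ∎

### C. From linear schemes to codes

The matrices $\hat H$ differ from scheme to scheme. Nevertheless, the schemes can be superposed on one constant channel.

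**Lemma 6.** The following holds for almost every $H$. Take finitely many linear schemes, with parameters $(a_k^s,u_k^s)$, and weights $w_s\ge0$ such that $\sum_sw_s(a_k^s+u_k^s)\le1$ for all $k$. Then $(\sum_sw_sa_k^s)_k\in\mathcal D(H)$.

*Proof.* We use one property of $H$. For every $D$ there are $c,\kappa>0$ such that

$$|p(H)|\ge c\,\|p\|_\infty^{-\kappa} \tag{7}$$

for all nonzero integer polynomials $p$ of degree at most $D$. Here $\|p\|_\infty$ is the largest absolute value of a coefficient.

To see that (7) holds almost everywhere, fix a polydisc and let $\delta<1$. The set $\{|p|\le\delta\}$ has measure $O(\delta^\eta)$ there, uniformly in $p$, for some $\eta>0$. This follows by induction on the number of variables. If $|p|\le\delta$, then either the leading coefficient in the last variable has modulus at most $\delta^{1/2}$, or that variable is within $\delta^{1/(2D)}$ of one of at most $D$ roots. The number of $p$ with a given $\|p\|_\infty$ grows polynomially, so the Borel–Cantelli lemma gives (7) for large $\kappa$.

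*Step 1: discretizing one scheme.* Let $\mathbf v_i$ run through bases of $\mathcal V_1,\dots,\mathcal V_K$. At each receiver, express the signals $\hat{\mathbf h}_{kj}\mathbf v_i$ in a basis of their span, which has at most $a_k+u_k$ elements. Let $\Xi\subset\mathbb C$ be the finite set of coordinates that occur.

Let $\Gamma_l$ be the additive group generated by $1$ and the products of at most $l$ elements of $\Xi$. It is free, and its rank grows at most polynomially in $l$. Given $\epsilon>0$, we can therefore choose $l$ such that $\operatorname{rank}\Gamma_{l+1}\le(1+\epsilon)\varrho$, where $\varrho=\operatorname{rank}\Gamma_l$.

Form $\hat{\mathbf x}=\sum_i\alpha_i\mathbf v_i$, where $\alpha_i\in\Gamma_l$ has digits in $\{0,\dots,q-1\}$ in a fixed basis. User $k$ owns $\varrho a_k$ digits, and $\hat{\mathbf h}_{kj}\hat{\mathbf x}$ determines them. The coordinates of $\hat{\mathbf h}_{kj}\hat{\mathbf x}$ lie in $\Gamma_{l+1}$ and have digits of size $O(q)$. So the difference of two values of $\hat{\mathbf h}_{kj}\hat{\mathbf x}$ takes $O\big(q^{(1+\epsilon)\varrho(a_k+u_k)}\big)$ values.

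*Step 2: passing to integer polynomials.* The entries of all possible $\hat{\mathbf x}$ lie in a finite-dimensional space over the field $\mathbb Q(\hat H)$, independent of $q$. Choose a basis $\phi_1,\phi_2,\dots$ of this space, scaled to clear denominators. Then

$$\hat{\mathbf x}=\sum_i\mathbf p_i(\hat H)\,\phi_i,$$

where the $\mathbf p_i$ are vectors of integer polynomials, with bounded degree and coefficients $O(q)$. By algebraic independence, $\hat{\mathbf h}_{kj}\hat{\mathbf x}$ and the tuple of formal polynomials $(\mathbf h_{kj}\mathbf p_i)_i$ determine each other linearly.

*Step 3: modulation.* Fix a large $\Lambda$, and take $\lfloor w_s\Lambda/\varrho_s\rfloor$ copies of scheme $s$ with independent digits. The unscaled channel input is

$$\mathbf x_0=\sum_{\text{copies}}\ \sum_i\mathbf p_i(H)\,\xi_i .$$

Each term has its own constant $\xi_i$, drawn once, independently and uniformly from the unit disc.

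At any receiver, the tuples of formal polynomials have $O(q^{(1+\epsilon)\Lambda})$ nonzero differences. By (7), each difference has an entry whose value at $H$ has modulus at least $c'q^{-\kappa}$, where $\kappa$ does not depend on $\Lambda$. The corresponding received points are thus within distance $\Delta$ with probability $O(\Delta^2q^{2\kappa})$.

Put $\Delta^2=q^{-(1+\epsilon)\Lambda-2\kappa-1}$. For large $q$, the union bound gives constants $\xi_i$ for which distinct tuples are $\Delta$-separated at every receiver. Transmit $\mathbf x=(q/\Delta)\mathbf x_0$. The power is $O(q^{(1+\epsilon)\Lambda+2\kappa+5})$, and the received points are $q$-separated.

Each receiver therefore recovers the digits of its user with probability tending to one as $q\to\infty$. By Fano's inequality and random outer coding, user $k$ achieves the DoF

$$\frac{\sum_s\lfloor w_s\Lambda/\varrho_s\rfloor\varrho_sa_k^s}{(1+\epsilon)\Lambda+2\kappa+5}.$$

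Let $\Lambda\to\infty$ and then $\epsilon\to0$. ∎

### D. Optimality of the strategies

We now show that the weights of the genie can be chosen so that it costs nothing.

**Lemma 7 (Smart Genie).** Let $H$ be generic and satisfy (7). If $\mathbf d\in[0,1]^K$ is not in $\mathcal D(H)$, then it violates (4) for some cover of $H$.

*Proof.* Apply Lemma 5 to the given state counts, and also to those obtained by giving one user at most $M$ further states. Deleting the extra receivers leaves a valid scheme. This yields finitely many schemes. Let $\mathcal C\subset\mathbb R^{2K}$ be the polyhedral cone generated by their parameters $(\mathbf a,\mathbf u)$ and by the coordinate vectors $(-\mathbf e_k,0)$ and $(0,\mathbf e_k)$.

Suppose $(\mathbf d,\mathbf 1-\mathbf d)\in\mathcal C$. Then some weights give $\sum w_s\mathbf a^s\ge\mathbf d$ and $\sum w_s\mathbf u^s\le\mathbf 1-\mathbf d$. Replacing each $\mathcal V_k$ by zero in a suitable fraction of each scheme makes the first relation an equality. Lemma 6 then gives $\mathbf d\in\mathcal D(H)$.

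Hence $(\mathbf d,\mathbf 1-\mathbf d)\notin\mathcal C$. By Farkas' lemma, there are $\mu_k,\nu_k\ge0$ such that

$$\sum_k\mu_kd_k>\sum_k\nu_k(1-d_k), \tag{8}$$

$$\sum_k(\mu_ka_k-\nu_ku_k)\le0\quad\text{for each of the schemes.} \tag{9}$$

In particular, $\mu^*:=\max_k\mu_k>0$.

Call $\tau=(m;\mathbf t;\mathcal K)$ a *strategy* if $(m;\mathbf t)$ is universal and $\mathcal K\subseteq[K]$. Define its value and its excess by

$$v(\tau)=\sum_{k\in\mathcal K}\mu_kt_k-\sum_{k\notin\mathcal K}\nu_k,\qquad e(\tau)=m-t_{\mathcal K}.$$

For $\omega\ge\mu^*$,

$$v(\tau)+\omega e(\tau)=\omega m-\sum_{k\in\mathcal K}(\omega-\mu_k)t_k-\sum_{k\notin\mathcal K}\nu_k. \tag{10}$$

Let $f(\omega)$ be the maximum of (10) over all strategies. The function $f$ is convex and piecewise linear. The strategy $(0;\mathbf 0;[K])$ shows that $f\ge0$. So $f$ attains its minimum on $[\mu^*,\infty)$, and we fix a minimizer $\omega$.

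We claim that $f(\omega)=0$. Assume $f(\omega)>0$, and call a strategy *active* if it attains $f(\omega)$.

If $(m;\mathbf t;\mathcal K')$ is active and has positive excess, then the same is true of $(M;\mathbf J;\mathcal K')$, where $\mathbf J=(J_1,\dots,J_K)$. Indeed, for every channel, the rows of $\mathcal K'$ have a common kernel of dimension at least $m-t_{\mathcal K'}>0$. Taking these rows of full rank gives $M-J_{\mathcal K'}\ge m-t_{\mathcal K'}$. Thus neither the value nor the excess decreases. There are now three cases.

*Case 1: some active $\tau$ has $e(\tau)=0$.* Apply Lemma 5 with $\mathcal K'=\emptyset$, so that $\lambda_1=M$ and $\lambda_2=0$. The sum in (9) equals $Mv(\tau)=Mf(\omega)>0$, a contradiction.

*Case 2: Case 1 fails, and some active $\tau_1=(m;\mathbf t;\mathcal K)$ has negative excess.* Since $f$ does not decrease to the right of $\omega$, some active strategy has positive excess. We may take it to be $\tau_2=(M;\mathbf J;\mathcal K')$.

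Maximality of $\tau_2$ in (10) gives $(\omega-\mu_k)J_k\le\nu_k$ for $k\in\mathcal K'$. Adding these users to $\mathcal K$ therefore keeps $\tau_1$ active, with negative excess. So assume $\mathcal K'\subseteq\mathcal K$, and apply Lemma 5. Here $\lambda_1=e(\tau_2)$ and $\lambda_2=-e(\tau_1)$, so $\lambda_1e(\tau_1)+\lambda_2e(\tau_2)=0$. The sum in (9) equals

$$\lambda_1v(\tau_1)+\lambda_2v(\tau_2)=(\lambda_1+\lambda_2)f(\omega)>0,$$

again a contradiction.

*Case 3: every active strategy has positive excess.* Then $\omega=\mu^*$, since otherwise lowering $\omega$ would lower $f$. Take an active $\tau=(M;\mathbf J;\mathcal K')$ and a user $k^*$ with $\mu_{k^*}=\omega$. By (10), we may assume $k^*\in\mathcal K'$.

Give this user $e(\tau)$ further states, and increase $t_{k^*}$ by the same amount. The new strategy has excess zero and value $v(\tau)+\omega e(\tau)=f(\omega)>0$. As in Case 1, this contradicts (9).

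Thus $f(\omega)=0$. Maximizing (10) over $\mathcal K$ gives $\omega m\le\sum_k\min\{(\omega-\mu_k)t_k,\nu_k\}$ for every universal type. So $c_k=1-\mu_k/\omega$ and $\beta_k=\nu_k/\omega$ cover $H$, and (8) says that (4) fails. ∎

*Proof of Theorem 1.* Since $\sum_k\operatorname{tr}A_k=M$, inequality (3) is (4) with $c_k=\|A_k\|$ and $\beta_k=\operatorname{tr}A_k$. It holds on $\mathcal D(H)$ by Theorem 2 and part 1 of Lemma 4.

Conversely, a point of $[0,1]^K$ outside $\mathcal D(H)$ violates (4) for some cover, by Lemma 7. By part 2 of Lemma 4, it violates (3).

The proof of Lemma 7 also identifies the region with $\{\mathbf d\in[0,1]^K:(\mathbf d,\mathbf 1-\mathbf d)\in\mathcal C\}$, which is a polytope. ∎

**Remark 1.** Lemma 2 is a version of the heat-flow proof of geometric Brascamp–Lieb inequalities [10]. Lemma 3 adapts the finiteness argument of [11] and the scaling viewpoint of [12]. The cap $\beta_k$ in (2) comes from using subsets of the states of a user.

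### E. Recovering known results

If every $J_k=1$, then $\operatorname{tr}A_k=\|A_k\|$, and (3) reduces to $\sum_kd_k\le M$.

Suppose every $J_k\ge M$. The choice $A_k=I$ gives $Md_k+\sum_{l\ne k}d_l\le M$. Since $\|A_k\|\ge\operatorname{tr}A_k/M$, the other inequalities follow from convex combinations of these. The sum DoF is $MK/(M+K-1)$, as in [5], [6].

Suppose $K=2$ and $J_1<M\le J_2$. Then $\|A_2\|=1$. With $c=\|A_1\|$ and $\beta=\operatorname{tr}A_1\le cM$, the left side of (3) is

$$(1-c)(d_1+Md_2)+\beta d_1+(cM-\beta)d_2.$$

The region is therefore given by $d_1\le1$ and $d_1+Md_2\le M$. The sum DoF is $2-1/M$, in agreement with [1], [5].

## IV. Sum DoF of the Symmetric Channel

Let $J_k=J$ for all $k$. Put $\varphi(s)=K-K/s$. Define $s_1=K$ and $s_{i+1}=\varphi(s_i)$, for as long as $s_i\ge1$. Let

$$\Sigma_K=[1,K]\cap\Big(\{s:\ s^2-Ks+K\le0\}\cup\{s_i\}_i\cup\{K-s_i\}_i\Big).$$

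Thus $\Sigma_2=\{1,2\}$ and $\Sigma_3=\{1,\frac32,2,3\}$. For $K\ge4$, the set consists of the interval with endpoints $\frac12(K\pm\sqrt{K^2-4K})$ and two sequences of isolated points converging to these endpoints.

We have $\varphi(K-s_{i+1})=K-s_i$. Hence the gaps of $\Sigma_K$ in $(0,K]$ are exactly the intervals $(\varphi(s),s)$ with $s$ isolated. On the central interval, $\varphi(s)\ge s$.

**Theorem 3.** Let $\rho$ be the smallest element of $\Sigma_K$ that is at least $\min(M/J,K)$. For almost every $H$, the sum DoF is

$$\frac{KM}{M+K-\rho}. \tag{11}$$

In particular, it is $KMJ/(KJ+MJ-M)$ whenever $M^2\le KJ(M-J)$.

*Proof.* If $M>KJ$, then $\mathcal A$ is empty and the sum DoF is $K$. Assume that $r:=M/J\le K$. Define the *slope* of a nonzero subspace $U$ as $K\dim U/\sum_k\dim H_kU$. Let $\hat\rho$ be the largest slope for generic $H$. Such an $H$ is injective, so $\max(1,r)\le\hat\rho\le K$.

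The weights $c_k=\hat\rho/K$, with large $\beta_k$, cover $H$. Conversely, every permutation of a universal type is universal. Averaging over the permutations of a type of slope $\hat\rho$ shows that every cover has $\sum_kc_k\ge\hat\rho$. By Lemma 4, $\min_{\mathcal A}\sum_k\|A_k\|=\hat\rho$.

The region is convex and symmetric, so its sum is maximized at a point with equal coordinates. By (3), the sum DoF is $KM/(M+K-\hat\rho)$. It remains to show that $\hat\rho=\rho$.

**Lemma 8.** Let $s$ be an isolated point of $\Sigma_K$. If a subspace has slope greater than $\varphi(s)$, then it contains a subspace of slope at least $s$.

*Proof.* We first find $J_0\times M_0$ matrices $\Psi_1,\dots,\Psi_K$ with orthonormal rows such that $M_0/J_0=s$ and $\sum_k\Psi_k^*\Psi_k=(K/s)I$. For $s=1$ take $\Psi_k=1$, and for $s=K$ take the coordinate rows of $\mathbb C^K$.

Two standard operations [16] produce the other ratios. Replacing each row space by its orthogonal complement changes $s$ to $s/(s-1)$. Completing the normalized stack of the $\Psi_k$ to a unitary matrix, keeping the new columns and rescaling changes $s$ to $K-s$. Since $s_2=K-1$ and $\varphi(\varphi(s))=K-s/(s-1)$, every isolated point is reached.

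Let $U$ be the given subspace, with $m=\dim U$ and $t=\sum_k\dim H_kU$. Consider the linear equations

$$H_kL=L_k\Psi_k,\qquad k\in[K],$$

in unknown maps $L:\mathbb C^{M_0}\to U$ and $L_k:\mathbb C^{J_0}\to H_kU$. There are $mM_0+tJ_0$ unknowns and $tM_0$ equations. The hypothesis $Km/t>\varphi(s)$ says that there are more unknowns than equations. A nonzero solution has $L\ne0$, because each $\Psi_k$ is onto.

Let $Z=\ker L$, and let $U'$ be the image of $L$. Taking traces on $Z$ gives $(K/s)\dim Z\le\sum_k\dim\Psi_kZ$. Since $L_k$ vanishes on $\Psi_kZ$,

$$\sum_k\dim H_kU'\le KJ_0-\frac Ks\dim Z=\frac Ks\dim U' .\qquad∎$$

By Lemma 8, $\hat\rho$ cannot lie in a gap. So $\hat\rho\in\Sigma_K$, and we are done if $\hat\rho=r$.

Suppose $\hat\rho>r$. Take a subspace of slope $\hat\rho$, with dimension $m$ and $t_k=\dim H_kU$. Let $\bar t$ be the mean of the $t_k$, so that $\hat\rho=m/\bar t$.

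For a fixed subspace, the conditions $\dim H_kU\le t_k$ have codimension $\sum_k(m-t_k)(J-t_k)$ in the space of channels. The Grassmannian has dimension $m(M-m)$. Since the type is universal,

$$m(M-m)\ge\sum_k(m-t_k)(J-t_k)\ge K(m-\bar t)(J-\bar t),$$

where the last step is Jensen's inequality. From $m>r\bar t$ we get $\bar t<J$ and $M-m<r(J-\bar t)$. Hence $mr>K(m-\bar t)$, that is, $\varphi(\hat\rho)<r<\hat\rho$.

So $\hat\rho$ is isolated, and $r$ lies in the gap just below it. Therefore $\hat\rho=\rho$. ∎

**Remark 2.** Together with zero, $\Sigma_K$ is the set of scalars $s$ for which $sI$ is a sum of $K$ orthogonal projections, found by Kruglyak, Rabanovich and Samoilenko [17]. The two dimension counts above are standard for quiver representations [18]. A similar division into discrete pieces and a central regime occurs for MIMO interference channels [19] and for distributed linear computation [20].

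## V. Numerical Results

Table II compares Theorem 3 with zero forcing and with the alignment schemes of [5], [6].

*Table II. Sum DoF of the symmetric compound MISO BC.*

| $K$ | $M$ | $J$ | Zero forcing | Alignment [5], [6] | $\rho$ | Sum DoF |
|---|---|---|---|---|---|---|
| 3 | 3 | 2 | 2 | 1.80 | 3/2 | 2 |
| 3 | 4 | 3 | 2 | 2.00 | 3/2 | 24/11 ≈ 2.18 |
| 3 | 4 | 2 | 2 | 2.00 | 2 | 12/5 = 2.40 |
| 4 | 4 | 2 | 2 | 2.29 | 2 | 8/3 ≈ 2.67 |
| 6 | 6 | 2 | 3 | 3.27 | 3 | 4 |
| 10 | 8 | 2 | 4 | 4.71 | 4 | 40/7 ≈ 5.71 |

The second row shows the effect of rounding, since $M/J=4/3$ while $\rho=3/2$. Each $H_k$ has a one-dimensional kernel, and the three kernels span a subspace of type $(3;2,2,2)$. Lemma 5 with $\mathcal K=[3]$ and $\mathcal K'=\emptyset$ gives $a_k=8$ and $u_k=3$. Each user thus achieves $8/11$.

For the converse, take

$$A_1=\operatorname{diag}(0,\tfrac12,\tfrac12,\tfrac13),\quad A_2=\operatorname{diag}(\tfrac12,0,\tfrac12,\tfrac13),\quad A_3=\operatorname{diag}(\tfrac12,\tfrac12,0,\tfrac13).$$

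Then (3) reads $\frac{11}6(d_1+d_2+d_3)\le4$, which matches.

## VI. Conclusions

We determined the DoF region of the finite-state compound MISO BC, and hence of the multigroup multicast channel, for all numbers of antennas, users and states and for almost every channel. The region is achieved by superposing strategies in which a subset of the users decodes and the others see aligned interference. A genie-aided bound with tuned weights proves their optimality.

The outer bound of Theorem 2 holds for every channel, but we have not determined the region on the exceptional null set. The codes are asymptotic and do not give a constant gap at finite power. Receivers with several antennas and overlapping multicast groups are natural next cases.
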